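\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\cross}{\operatorname{cr}}

\title{Silhouettes of Generalized Knotoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every link or tangle in a thickened orientable surface, and in particular every generalized knotoid, determines a flat diagram that we call its silhouette. The intersection number of the silhouette with a simple arc or closed curve is the least number of times that any diagram of the link meets that curve. Thus a single multicurve computes all heights and wrapping numbers. We deduce that the height spectra of generalized knotoids are exactly the matrices of distances between faces of certain embedded graphs. We also prove that some diagram realizes all heights at once when there are at most five poles, and that this fails for six or more. These results answer two questions of Adams et al. Finally, the silhouette bounds the crossing number from below.
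\end{abstract}

\maketitle

\section{Introduction}

The height of a knotoid, defined by Turaev in \cite{Turaev}, is the least number of strands that one must cross to travel between its endpoints in some diagram. Adams et al.\ \cite{ABC} extended knotoids to generalized knotoids, which may have any number of poles. The heights between pairs of poles then form a matrix, the height spectrum. Two of the questions in \cite[Section 3]{ABC} ask which matrices occur, and whether there is always one diagram that realizes every entry.

Heights are special cases of wrapping numbers. Given a link or tangle $T$ in a thickened surface and a simple arc or closed curve $\alpha$ on the surface, let $w_T(\alpha)$ be the least number of points in which a diagram of $T$ meets $\alpha$. Earlier work treats these numbers one at a time. Height zero is visible in minimal-crossing diagrams on the sphere \cite{GK,ABC}, and the height of a knotoid is the sum of two signed heights \cite{Linov}. Polynomial invariants give lower bounds \cite{Turaev,ABC}, but Ren \cite{Ren} has shown that the bracket bound is not always sharp in the solid torus, disproving a conjecture of Hoste and Przytycki \cite{HP}. In general $3$-manifolds a related wrapping number even fails the triangle inequality \cite[Section 7]{Cigna}.

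We determine the structure of the whole function $w_T$. Our main result, Theorem \ref{main}, says that there is a unique system $S(T)$ of arcs and closed curves on the surface such that
\[
w_T(\alpha)=i(S(T),\alpha)\qquad\text{for every }\alpha,
\]
where $i$ is the geometric intersection number. We call $S(T)$ the \emph{silhouette} of $T$. It is usually not a projection of $T$, nor even homotopic to $T$.

The silhouette lets us answer both questions. A matrix is a height spectrum exactly when it records the distances between distinguished faces of an embedded graph whose other faces have even length (Theorem \ref{spectra}). For staked links on the sphere, the spectra are the distance matrices of vertices in planar bipartite graphs. One diagram realizes all heights whenever there are at most five poles, while for six or more poles every diagram may miss some height by an arbitrarily large amount (Theorem \ref{simultaneous}). In addition, every diagram of $T$ has at least as many crossings as $S(T)$ (Theorem \ref{crossing}). This gives a bound for satellites that is quadratic in the wrapping number of the pattern.

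The closest earlier results are two-dimensional. Schrijver \cite{Sch91} and de Graaf and Schrijver \cite{dGS} proved that intersection numbers with a \emph{fixed} Eulerian graph on a surface are intersection numbers with a multicurve. Mart\'inez-Granado and Thurston \cite{MGT} characterized the functions on closed curves that come from geodesic currents. In our setting the diagram varies with $\alpha$, and Theorem \ref{simultaneous} shows that it has to. We use \cite{MGT} only for closed surfaces and \cite{dGS} only for the crossing number.

\subsection{Organization}

In Section \ref{wrapping}, we express wrapping numbers in terms of singular disks and annuli. In Section \ref{silhouettes}, we state the main theorem and prove it for surfaces with boundary, which covers every generalized knotoid with a pole. Section \ref{closed} treats closed surfaces. We apply the theorem to heights in Section \ref{heights} and to crossing numbers in Section \ref{crossings}.

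\section{Wrapping Numbers}\label{wrapping}

\subsection{Notation}

Let $F$ be a compact connected orientable surface and let $I=[0,1]$. A \emph{tangle} is a compact, properly embedded $1$-manifold $T\subset F\times I$ that avoids $F\times\partial I$ and whose endpoints project to distinct points of $\partial F$. We call these the \emph{marked points}. Isotopies of tangles fix the boundary of $F\times I$, and a \emph{diagram of $T$} is a diagram of any tangle isotopic to $T$.

A \emph{generalized knotoid} $\kappa$ on a closed orientable surface $\Sigma$ is a diagram of a finite graph and some circles, taken up to ambient isotopy and Reidemeister moves away from the vertices. The vertices, which may be isolated, are called \emph{poles}. A \emph{staked link} is a generalized knotoid whose poles are all isolated. Removing a small open disk around each pole gives a surface $F$ and a tangle $T$, the rail diagram of \cite[Section 6.2]{ABC}. Up to ambient isotopy of $\Sigma$, the diagrams of $\kappa$ are the diagrams of $T$.

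A \emph{shortcut} between poles $A\ne B$ is a simple arc in $F$ joining their boundary circles. The \emph{diagram height} $h_D(A,B)$ is the least number of points in which a generic shortcut meets the diagram $D$. The \emph{height} $h_\kappa(A,B)$ is the minimum of $h_D(A,B)$ over the diagrams of $\kappa$. We set $h_\kappa(A,A)=0$ and call the matrix $(h_\kappa(A,B))$ the \emph{height spectrum}.

A \emph{gap} is a component of the complement of the marked points in $\partial F$. A \emph{path} is a map of an interval to $F$ with both ends in gaps, and homotopies of paths keep the ends in gaps. A \emph{curve} is a path or a closed curve that is not null-homotopic. Curves need not be simple.

\begin{definition}
Let $\alpha\colon J\to F$ be a curve, where $J$ is an interval or a circle. A \emph{sheet over $\alpha$} is a map $f\colon J\times I\to F\times I$, transverse to $T$, such that
\begin{enumerate}[(i)]
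\item $f$ sends $J\times\{0\}$ into $F\times\{0\}$ and $J\times\{1\}$ into $F\times\{1\}$;
\item $f$ sends each component of $\partial J\times I$ to a vertical segment over a point of a gap;
\item the restriction of $f$ to $J\times\{0\}$ is homotopic to $\alpha$.
\end{enumerate}
The points of $f^{-1}(T)$ are the \emph{punctures} of $f$, and their number is its \emph{weight}. The \emph{wrapping number} $w_T(\alpha)$ is the least weight of a sheet over $\alpha$.
\end{definition}

We use the same words in covering spaces of $F$, with $T$ replaced by its preimage. The boundary of a sheet can be moved by a homotopy in $F\times\partial I$ without changing its weight.

\subsection{Embedded sheets}

The next lemma is Dehn's lemma with a count of punctures. It is a combinatorial form of the embedding theorems for least area disks \cite{MY,JR}.

\begin{lemma}\label{dehn}
Let $M$ be an orientable $3$-manifold, and let $L\subset M$ be a properly embedded $1$-manifold whose components carry positive integer multiplicities. Suppose a simple closed curve $c\subset\partial M\setminus L$ bounds a singular disk that meets $L$ transversely with weight $W$, counted with multiplicity. Then $c$ bounds a properly embedded disk of weight at most $W$.
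\end{lemma}

\begin{proof}
We follow the tower proof \cite[Chapter 4]{Hempel}. Put the disk in general position, so that it is proper and is embedded near its boundary and near each puncture. Let $V_0$ be a regular neighborhood of it, so thin that $L\cap V_0$ consists of one short arc through each puncture. If $V_j$ has a connected double cover, lift the disk to that cover. Let $V_{j+1}$ be a thin regular neighborhood of the lift, again meeting the preimage of $L$ in one short arc through each puncture.

The tower ends with a $V_r$ that has no connected double cover, so $\partial V_r$ is a union of spheres. Their total weight is $2W$. The lift of $c$ cuts one of them into two disks, one of which has weight at most $W$. Push the interior of this disk into $V_r$.

Now we descend. An embedded disk in $V_{j+1}$ bounded by the lift of $c$ projects to a disk in $V_j$ whose only singularities, after a perturbation, are closed double curves. Since $V_j$ is orientable, each double curve has two preimage circles. If these bound disjoint subdisks, exchange the subdisks. If they are nested, replace the larger subdisk by the smaller. Each move lowers the number of double curves and does not raise the weight.
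\end{proof}

\begin{lemma}\label{embedded}
Let $\alpha$ be a simple curve in $F$ or in a covering space of $F$. Then the least weight of a sheet over $\alpha$ is attained by an embedded disk or annulus with boundary $\partial(\alpha\times I)$.
\end{lemma}

\begin{proof}
For a path this is Lemma \ref{dehn}. Let $\alpha$ be closed, and let $W$ be the least weight. Attach a $2$-handle along $\alpha\times\{0\}$, and adjoin its cocore $K$ to the tangle with multiplicity $W+1$. Then $\alpha\times\{1\}$ bounds a singular disk of weight $2W+1$, so it bounds an embedded disk of weight at most $2W+1$. This disk meets $K$, since $\alpha$ is not null-homotopic. Therefore it meets $K$ exactly once, and it meets the tangle at most $W$ times. Removing a thin neighborhood of $K$ restores the thickened surface and turns the disk into the required annulus.
\end{proof}

\begin{proposition}\label{diagrams}
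If $\alpha$ is a simple curve in $F$, then $w_T(\alpha)$ is the least number of points in which a diagram of $T$ meets $\alpha$.
\end{proposition}

\begin{proof}
The vertical sheet $\alpha\times I$ shows that every diagram meets $\alpha$ at least $w_T(\alpha)$ times. Conversely, the sheet given by Lemma \ref{embedded} is isotopic to $\alpha\times I$. For a disk this follows from the irreducibility of $F\times I$, and for an annulus it is the standard fact that incompressible spanning annuli in a product are vertical \cite{Waldhausen}. Apply this isotopy to $T$ and project.
\end{proof}

\subsection{Distance in the universal cover}

Let $\wt F$ be the universal cover of $F$, let $G=\pi_1(F)$, and let $\wt T\subset\wt F\times I$ be the preimage of $T$. For points $p,q\in\wt F$ off the projection of $\wt T$, define $d_T(p,q)$ to be the least weight of a rectangular sheet whose vertical sides lie over $p$ and $q$. This function is symmetric and $G$-invariant. Gluing sheets along a side shows that it satisfies the triangle inequality.

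Points in the same gap of $\wt F$ are at distance zero, so $d_T$ is also defined on pairs of gaps. If a path $\alpha$ has a lift running from the gap $x$ to the gap $y$, then $w_T(\alpha)=d_T(x,y)$. The next proposition treats closed curves. It is an analog of the theorem that covers of least area surfaces have least area \cite{FHS}.

\begin{proposition}\label{stable}
For every nontrivial $\gamma\in G$, we have $w_T(\gamma)=\lim_{k\to\infty} d_T(p,\gamma^kp)/k$. In particular, $w_T(\gamma^n)=n\,w_T(\gamma)$ for $n\ge1$.
\end{proposition}

\begin{proof}
The limit exists by the triangle inequality. Cut a least weight sheet over $\gamma$ along a spanning arc that avoids the punctures, and lift it to $\wt F\times I$. Join the lifted arc to $\{p\}\times I$ by a singular rectangle, of weight $C$ say. Then $k$ consecutive lifts of the sheet and two copies of this rectangle show that $d_T(p,\gamma^kp)\le k\,w_T(\gamma)+2C$.

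A sheet from $p$ to $\gamma^kp$ projects to a sheet over $\gamma^k$, so $w_T(\gamma^k)\le d_T(p,\gamma^kp)$. Letting $k$ run over the powers of two, we see that it remains to prove
\[
w_T(\gamma^2)\ge 2\,w_T(\gamma)\qquad\text{for all nontrivial }\gamma.
\]

Let $t$ be the free involution induced by $\gamma$ on $Y=\wt F/\langle\gamma^2\rangle$. Identify the interior of $Y$ with $S^1\times\mathbb R$ so that $t$ is rotation by $\pi$, and let $c$ be the graph of the sine function. Then $c$ and $tc$ cross at exactly two points $q$ and $tq$. By Lemma \ref{embedded}, there is an embedded annulus $E\subset Y\times I$ of weight $w_T(\gamma^2)$ with boundary $c\times\partial I$. Since $t$ is free, we may assume that $E$ and $tE$ are transverse and that $E\cap tE$ avoids the tangle.

Let $a$ be the arc of $E\cap tE$ that starts at $(q,1)$. It cannot end at $(tq,1)$, because $t$ would then preserve $a$ and have a fixed point. Hence $a$ and $ta$ are disjoint spanning arcs, and they cut $E$ into two rectangles. In $F\times I$ the two sides of each rectangle are identified, so each rectangle gives a sheet over $\gamma$. This proves the inequality.
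\end{proof}

\section{Silhouettes}\label{silhouettes}

A \emph{flat diagram} is a diagram without over/under information. Its \emph{strands} are the lifts of its components to $\wt F$. A flat diagram $S$ is \emph{tight} if every strand is an embedded arc or line and any two strands cross at most once. We write $\cross(S)$ for its number of crossings. For a curve $\alpha$, we write $i(S,\alpha)$ for the sum of the geometric intersection numbers of $\alpha$ with the components of $S$, whose endpoints are held fixed.

\begin{theorem}\label{main}
Let $T$ be a tangle in $F\times I$. There is a tight flat diagram $S(T)$, whose endpoints are the marked points, such that
\[
w_T(\alpha)=i(S(T),\alpha)
\]
for every curve $\alpha$. It is unique up to homotopy of its components relative to their endpoints.
\end{theorem}

We call $S(T)$ the \emph{silhouette} of $T$. The silhouette of a generalized knotoid is that of its rail diagram.

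\begin{example}
The silhouette of a link in a solid torus consists of parallel copies of the core, as many as its classical wrapping number. The Whitehead pattern is null-homotopic, yet its silhouette is two copies of the core. The silhouette of a spherical knotoid of height $h$ is an arc between the poles together with $h$ circles that separate them.
\end{example}

For the rest of this section, we assume $\partial F\neq\emptyset$. Give $F$ a hyperbolic metric with strictly convex boundary. Then $\wt F$ is a convex subset of the hyperbolic plane, and adding its limit set makes it a closed disk. The gaps of $\wt F$ are disjoint open arcs whose union is dense in the boundary circle. Their complement $\Lambda$ is compact and consists of the lifted marked points and the limit points.

A \emph{chord} is an unordered pair of distinct points of $\Lambda$. It \emph{separates} two gaps if they lie in different complementary arcs of the pair. The two ends of each strand of a tight diagram form a chord.

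\subsection{Circular functions}

For a flat diagram $D$ and gaps $x,y$ of $\wt F$, let $d_D(x,y)$ be the least number of times that a generic path from $x$ to $y$ crosses the strands of $D$.

\begin{lemma}\label{tight}
If $S$ is tight, then $d_S(x,y)$ is the number of strands whose chords separate $x$ from $y$. Consequently $d_S(x,y)=i(S,\alpha)$ for the path $\alpha$ determined by $x$ and $y$.
\end{lemma}

\begin{proof}
Suppose a path crosses a strand $\ell$ more than once, and let $p,q$ be consecutive crossings with $\ell$. Replace the subpath from $p$ to $q$ by one that runs alongside $\ell$. A strand that crosses $\ell$ between $p$ and $q$ separates $p$ from $q$, so it also crosses the discarded subpath. Thus the number of crossings drops. A minimal path therefore crosses each separating strand once and crosses no other strand.
\end{proof}

\begin{definition}
A symmetric, $G$-invariant function $d$ from pairs of gaps of $\wt F$ to $\Z_{\ge0}$ is \emph{circular} if it is a pseudometric and the following conditions hold.
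\begin{enumerate}[(i)]
\item The sum $d(x,y)+d(y,z)+d(z,x)$ is always even.
\item We have $d(x,y)=1$ when $x$ and $y$ are the gaps on the two sides of a marked point.
\item If $x,x',y,y'$ are distinct gaps in cyclic order, then
\[
d(x,y)+d(x',y')\ \ge\ d(x,y')+d(x',y).
\]
\end{enumerate}
\end{definition}

\begin{example}\label{flatcircular}
For every flat diagram $D$, the function $d_D$ is circular. To see (iii), note that a path from $x$ to $y$ meets every path from $x'$ to $y'$, and exchange their tails at a common point.
\end{example}

Condition (iii) is Kalmanson's inequality. For a finite cyclically ordered set, it is known to characterize nonnegative combinations of chords \cite{CF}. We need an equivariant and integral version.

\begin{proposition}\label{circular}
Every circular function equals $d_S$ for a tight flat diagram $S$ whose endpoints are the marked points. The diagram $S$ is unique up to homotopy of its components relative to their endpoints.
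\end{proposition}

\begin{proof}
Let $d$ be circular. For distinct gaps $x,x'$, let $[x,x']$ be the set of points of $\Lambda$ met in traveling counterclockwise from $x$ to $x'$. For disjoint intervals of this form, put
\begin{equation}\label{box}
m([x,x'],[y,y'])=\tfrac12\big(d(x,y)+d(x',y')-d(x,y')-d(x',y)\big).
\end{equation}
This is an integer by (i). It is nonnegative by (iii), or by the triangle inequality when $x'=y$ or $y'=x$. It is additive under subdivision of either interval, and $m([x,y],[y,x])=d(x,y)$.

\begin{claim}
There is a unique assignment of multiplicities in $\Z_{\ge0}$ to chords such that $d(x,y)$ is the total multiplicity of the chords separating $x$ from $y$.
\end{claim}

\begin{proof}
Exhaust the countable set of gaps by an increasing sequence of finite subsets. These cut $\Lambda$ into finer and finer partitions by compact intervals, and each nested sequence of these intervals intersects in a single point. Define the multiplicity of $\{p,q\}$ to be the eventual value of the nonincreasing sequence $m(U,V)$, where $U\ni p$ and $V\ni q$ are the intervals of the successive partitions.

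Fix $x$ and $y$. At each sufficiently late stage, the numbers $m(U,V)$ with $U\subset[x,y]$ and $V\subset[y,x]$ are nonnegative integers with sum $d(x,y)$. By additivity, each of these $d(x,y)$ units can be followed through the later subdivisions, and it converges to a chord separating $x$ from $y$. This proves existence.

For any assignment as in the claim, the right side of \eqref{box} is the total multiplicity of the chords with one end in each interval. This proves uniqueness.
\end{proof}

By uniqueness the multiplicities are $G$-invariant. From now on we consider only chords of positive multiplicity.

\begin{claim}
The chords form finitely many $G$-orbits. Each chord either joins two marked points or joins the two fixed points of a nontrivial element of $G$.
\end{claim}

\begin{proof}
Choose finitely many disjoint simple paths that cut $F$ into disks, each containing at most one marked point. Every chord is crossed by some lift of one of these paths, and each lift crosses only finitely many chords. Hence there are finitely many orbits of pairs consisting of a chord and a lift that crosses it. This proves the first statement.

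A chord with an end at a limit point is crossed by infinitely many lifts. Two of the resulting pairs lie in one orbit, so some $g\ne1$ preserves the chord. Then $g^2$ fixes both of its ends. As $G$ is torsion free and acts freely on the marked points, these ends are the fixed points of $g$.
\end{proof}

By (ii), each marked point is an end of exactly one chord, and that chord has multiplicity one. Represent the chords by geodesics and project them to $F$. We get finitely many arcs, which pair off the marked points, and finitely many primitive closed geodesics. Replace each closed geodesic by parallel copies according to its multiplicity, and perturb slightly. The result is a tight diagram $S$, and $d_S=d$ by Lemma \ref{tight}. The same lemma shows that $d$ determines the chords of any such $S$, and hence the homotopy classes of its components.
\end{proof}

\subsection{The four-point inequality}

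\begin{proposition}\label{fourpoint}
For every tangle $T$, the function $d_T$ is circular.
\end{proposition}

\begin{proof}
Modulo two, the weight of a sheet from $x$ to $y$ is the number of times that a path from $x$ to $y$ crosses the projection of $\wt T$. This gives (i). It also gives (ii), since a vertical sheet close to a marked point has weight one.

For (iii), choose simple paths in $\wt F$ from $x$ to $y$ and from $x'$ to $y'$ that cross exactly once. Lemma \ref{embedded} gives embedded disks $E$ and $E'$ over these paths, of weights $d_T(x,y)$ and $d_T(x',y')$. We may assume that they are transverse and that $E\cap E'$ avoids $\wt T$.

The boundaries of $E$ and $E'$ meet in just two points, one on the top surface and one on the bottom. Hence $E\cap E'$ contains an arc joining these points. This arc cuts $E$ into rectangles $E_x,E_y$ and cuts $E'$ into rectangles $E_{x'},E_{y'}$, each named for the gap below its vertical side. Gluing $E_x$ to $E_{y'}$ and $E_{x'}$ to $E_y$ along the arc produces sheets from $x$ to $y'$ and from $x'$ to $y$. These may be singular, which is allowed. Their total weight is $d_T(x,y)+d_T(x',y')$.
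\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\partial F\ne\emptyset$]
Propositions \ref{circular} and \ref{fourpoint} give a unique tight $S$ with $d_S=d_T$. By Lemma \ref{tight}, this says that $w_T(\alpha)=i(S,\alpha)$ for all paths $\alpha$.

Let $\gamma\in G$ be nontrivial and fix a gap $x$. Join $x$ to a generic point $z$ on the axis of $\gamma$. The segment from $z$ to $\gamma^kz$ crosses $k\,i(S,\gamma)$ of the geodesic chords. So the number of chords separating $x$ from $\gamma^kx$ differs from $k\,i(S,\gamma)$ by a bounded amount. Proposition \ref{stable} now gives $w_T(\gamma)=i(S,\gamma)$.
\end{proof}

\begin{example}\label{selfsilhouette}
If $T$ has a tight diagram $S$, then $S(T)=S$, whatever the over/under information. Indeed $d_T\le d_S$, while a sheet from $x$ to $y$ has odd intersection with every component of $\wt T$ whose chord separates $x$ from $y$. Thus every tight flat diagram is a silhouette.
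\end{example}

\section{Silhouettes on Closed Surfaces}\label{closed}

Suppose now that $F$ is closed, and write $w=w_T$, with $w(1)=0$. The reduction of $w$ modulo two is the homomorphism $G\to\Z/2$ given by intersection with $T$. There is nothing to prove for the sphere.

\begin{proof}[Proof of Theorem \ref{main} for the torus]
By Proposition \ref{stable} and the triangle inequality, $w$ extends to a seminorm on $\mathbb R^2$ that is integral on $G=\Z^2$. Its dual unit ball is therefore a centrally symmetric lattice polygon, possibly degenerate \cite[Theorem 2]{Thurston}. Each vertex is a linear form that agrees with $w$ on an open cone, so all the vertices are congruent modulo two.

Thus, choosing one edge from each parallel pair, we can write the edges as $2v_1,\dots,2v_r$ with each $v_j$ integral. The polygon is the sum of the segments $[-v_j,v_j]$, so $w(\gamma)=\sum_j|v_j(\gamma)|$. This is the intersection number of $\gamma$ with a system of straight closed curves, which the polygon determines. (Compare \cite{Sch93}.)
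\end{proof}

For higher genus, give $F$ a hyperbolic metric. A \emph{geodesic current} is a locally finite $G$-invariant Borel measure $\mu$ on the space of unoriented geodesics in $\wt F$. The number $i(\mu,g)$ is the measure of the geodesics that cross a half-open fundamental segment of the axis of $g$. A multicurve is regarded as a sum of unit atoms.

\begin{theorem}[\cite{MGT}, Theorems A and A$'$]\label{mgt}
Let $f\colon G\to\mathbb R$ be invariant under conjugation and inversion, with $f(g^n)=nf(g)$ for $n\ge1$. Then $f=i(\mu,\cdot)$ for a geodesic current $\mu$ if and only if
\begin{enumerate}[(i)]
\item $f(ab)\le f(a)+f(b)$ whenever the axes of $a$ and $b$ cross, and
\item $f(ab)\ge f(a)+f(b)$ whenever these axes are disjoint and coherently oriented.
\end{enumerate}
The current $\mu$ is unique.
\end{theorem}

We also need to recognize multicurves among currents. The proof below recovers a cross-ratio from lengths of closed curves, an idea that goes back to Otal \cite{Otal}. See also \cite[Corollary C]{MGT} for currents dual to graphs.

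\begin{lemma}\label{integral}
Let $\mu$ be a geodesic current such that $f=i(\mu,\cdot)$ takes integer values and reduces modulo two to a homomorphism. Then $\mu$ is a finite sum of primitive closed geodesics with positive integer weights.
\end{lemma}

\begin{proof}
Let $a,b\in G$ have disjoint axes $A,B$, with fixed points in the cyclic order $a^-,a^+,b^+,b^-$. Let $U$ be the open set of geodesics whose endpoints strictly separate $a^\pm$ from $b^\pm$. We will show that
\begin{equation}\label{otal}
f(a^nb^n)-f(a^n)-f(b^n)\longrightarrow 2\mu(U)\qquad\text{as }n\to\infty.
\end{equation}

Choose a point $p$ between $A$ and $B$ such that the geodesics through $p$ form a null set. For $g,h\in G$, let $|g|$ be the measure of the geodesics that separate $p$ from $gp$. Let $(g\,|\,h)$ be the measure of those that separate $p$ from both $gp$ and $hp$. Then $f(g)=\lim_k|g^k|/k$.

Consider the broken line with vertices $x_0=p$, $x_1=a^np$ and $x_{j+2}=a^nb^nx_j$. For large $n$ it is a uniform quasigeodesic. Let $E_j$ be the set of geodesics that cross the edge $[x_{j-1},x_j]$ and also some edge beyond $x_{j+1}$. Such geodesics pass within a uniform distance of both $x_j$ and $x_{j+1}$. So as $n\to\infty$, a suitable translate of $E_0$ under $\langle a\rangle$ lies in an arbitrarily small neighborhood of $A$. It does not contain $A$, since $A$ does not separate $x_{-1}=b^{-n}p$ from $p$. Hence $\mu(E_0)\to0$, and in the same way $\mu(E_1)\to0$.

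Given a geodesic and the part of the broken line from $x_0$ to $x_{2k}$, we make four counts.
\begin{itemize}
\item $N$ is the number of edges crossed.
\item $Q$ is the number of interior vertices at which both edges are crossed.
\item $R$ is the number of sets $E_1,\dots,E_{2k}$ that contain the geodesic.
\item $\varepsilon$ is $1$ if the geodesic separates $x_0$ from $x_{2k}$, and $0$ otherwise.
\end{itemize}
If $R=0$, then $N-2Q=\varepsilon$. In general $N\le R+2$, so $|N-2Q-\varepsilon|\le4R$. Integrating, dividing by $k$ and letting $k\to\infty$ gives
\[
f(a^nb^n)=|a^n|+|b^n|-2(a^{-n}\,|\,b^n)-2(b^{-n}\,|\,a^n)+o(1).
\]
The same argument with $b$ replaced by $a$ gives $f(a^n)=|a^n|-2(a^{-n}\,|\,a^n)+o(1)$, and likewise for $b$. So, up to $o(1)$, the left side of \eqref{otal} is twice
\[
(a^{-n}\,|\,a^n)+(b^{-n}\,|\,b^n)-(a^{-n}\,|\,b^n)-(b^{-n}\,|\,a^n).
\]
A geodesic contributes $+1$ to this expression if it separates $\{a^{-n}p,a^np\}$ from $\{b^{-n}p,b^np\}$. It contributes $-1$ if it separates $\{a^{-n}p,b^np\}$ from $\{a^np,b^{-n}p\}$, and $0$ otherwise. For large $n$ the contributing geodesics lie in a fixed compact set, and $A$ and $B$ are not among them.

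The geodesics that share exactly one endpoint with $A$ form a null set. Indeed, a fundamental domain for $\langle a\rangle$ in those with a given shared endpoint has infinitely many disjoint translates in a compact set. The same holds for $B$. For every other geodesic, the contribution converges to the indicator function of $U$, because the pairs $\{a^-,b^+\}$ and $\{a^+,b^-\}$ are linked. Dominated convergence proves \eqref{otal}.

The left side of \eqref{otal} is an even integer, so $\mu(U)\in\Z$. Since axes are dense, every geodesic has a neighborhood basis of such sets $U$. Hence $\mu$ is a locally finite sum of atoms of integer mass. Only finitely many atoms meet a compact fundamental domain, so there are finitely many orbits of atoms and each projects to a closed geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for genus at least two]
By Lemma \ref{integral} and Proposition \ref{stable}, it suffices to check that $w$ satisfies (i) and (ii) of Theorem \ref{mgt}. Let $a$ and $b$ have distinct axes. The subgroup $H=\langle a,b\rangle$ is free of rank two.

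Least weight sheets over $a$, $b$ and $ab$ lift to $(\wt F/H)\times I$. Choose a generic compact core $F'$ of $\wt F/H$ so large that $F'\times I$ contains these three lifts. Let $T'$ be the part of the preimage of $T$ that lies in $F'\times I$. Sheets in $F'\times I$ project to sheets of the same weight, so $w_{T'}$ agrees with $w$ on $a$, $b$ and $ab$.

By Section \ref{silhouettes}, we have $w_{T'}=i(S(T'),\cdot)$. Discard the arcs of $S(T')$ that are homotopic into $\partial F'$, and double the other arcs in the double of $F'$. Together with the closed components of $S(T')$, these form a multicurve on a closed surface of genus two. It has the same intersection numbers as $S(T')$ with all closed curves in $F'$, as one sees by representing the arcs by geodesics orthogonal to a geodesic boundary. The relative position of the axes of $a$ and $b$ is the same for this surface as for $F$. The necessity part of Theorem \ref{mgt}, applied to the multicurve, gives the required inequality.
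\end{proof}

\section{The Height Spectrum}\label{heights}

Diagram heights make sense for flat diagrams. We begin with a standard exchange argument.

\begin{lemma}\label{uncross}
In any flat diagram $D$, the diagram heights are realized by a system of shortcuts, one for each pair of poles, such that two shortcuts are disjoint if they share a pole and cross at most once otherwise. No non-simple path between two poles has fewer intersections with $D$.
\end{lemma}

\begin{proof}
For each pair of poles choose a generic path, not necessarily simple, with the fewest intersections with $D$. Among all such systems, take one with the fewest double points. If a path crosses itself, delete a loop. If two paths that share a pole cross, exchange their segments between that pole and the crossing. If two paths cross twice, exchange their segments between the two crossings. None of these moves raises the total number of intersections with $D$, so each path remains minimal. Each move lowers the number of double points, so none of them is available.
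\end{proof}

\begin{corollary}\label{heightsil}
If $\kappa$ has silhouette $S$, then $h_\kappa(A,B)=h_S(A,B)$ for all poles $A,B$.
\end{corollary}

\begin{proof}
By Proposition \ref{diagrams}, $h_\kappa(A,B)$ is the least wrapping number of a shortcut from $A$ to $B$. Now apply Theorem \ref{main} and Lemmas \ref{tight} and \ref{uncross}.
\end{proof}

\subsection{Which matrices occur}

The \emph{distance} between two faces of an embedded graph is the least number of edges in a walk from a vertex of one to a vertex of the other.

\begin{theorem}\label{spectra}
Let $\Sigma$ be a closed orientable surface and let $H$ be an $n\times n$ matrix, with $n\ge1$. The following are equivalent.
\begin{enumerate}[(a)]
\item $H$ is the height spectrum of a generalized knotoid on $\Sigma$.
\item $H$ is the matrix of diagram heights of a flat diagram on $\Sigma$ with $n$ poles.
\item $H$ is the matrix of distances between $n$ distinct faces of a graph cellularly embedded in $\Sigma$, all of whose other faces have even length.
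\end{enumerate}
Moreover, $H$ is the height spectrum of a staked link on $S^2$ if and only if it is the distance matrix of $n$ vertices, not necessarily distinct, of a connected planar bipartite graph.
\end{theorem}

\begin{proof}
Corollary \ref{heightsil} shows that (a) implies (b). Conversely, let $D$ be a flat diagram. By Example \ref{flatcircular} and Proposition \ref{circular}, there is a tight $S$ with the same endpoints and with $d_S=d_D$. Give $S$ any over/under information. By Example \ref{selfsilhouette}, the resulting generalized knotoid has silhouette $S$, so its height spectrum is the matrix of diagram heights of $D$.

Assume (b). Regard the diagram as a graph whose vertices are its poles and crossings, with an extra vertex on each circle that has no crossings. If some region is not a disk, choose a non-separating arc in it with ends at vertices, and add two parallel copies of this arc as edges. This preserves the parity of every valency. The new thin region is adjacent only to the old one, so no height changes. After finitely many steps every region is a disk, and the dual graph satisfies (c).

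Assume (c). In the dual graph, declare the vertices in the $n$ chosen faces to be poles. Every other vertex has some even valency $2k$. Replace a small disk around it by $k$ diameters, perturbed into general position. A path through this disk crosses at least as many strands as the shorter path around it, so distances between the old regions do not change. This gives (b).

The passages between (a) and (b) preserve the valencies of the poles. So the spectra of staked links on $S^2$ are the matrices of distances between regions of systems of closed curves on $S^2$. The dual graph of such a system is connected, planar and bipartite. Conversely, the dual of a connected plane bipartite graph has even valencies, and the previous paragraph turns it into such a system.
\end{proof}

\begin{example}
The distance matrix of the six vertices of $K_{3,3}$ satisfies the triangle inequality, and all of its triangles have even perimeter. It is not the height spectrum of a staked link on $S^2$, because a graph containing six vertices at these distances contains $K_{3,3}$.
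\end{example}

\subsection{Realizing all heights at once}

Although the silhouette realizes every height, a diagram of the generalized knotoid need not.

\begin{theorem}\label{simultaneous}
Let $\Sigma$ be a closed orientable surface.
\begin{enumerate}[(a)]
\item Every generalized knotoid on $\Sigma$ with at most five poles has a diagram that realizes the height between every pair of poles.
\item For every $n\ge6$ and $m\ge1$, there is a generalized knotoid on $\Sigma$ with $n$ poles and the following property. Three pairs of poles each have height $4m$, but in every diagram the three diagram heights add up to at least $13m$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Apply Lemma \ref{uncross} to the silhouette. We obtain shortcuts $\alpha_1,\dots,\alpha_r$ whose wrapping numbers are the heights. No three of them cross pairwise, since that would require six poles. Let $V_i=\alpha_i\times I$, and call the segments $V_i\cap V_k$ \emph{double lines}. Suppose inductively that $T$ has been isotoped so that $V_i$ has weight $w_T(\alpha_i)$ for all $i<j$. Below, we consider only these disks and their double lines.

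By Lemma \ref{embedded}, there is an embedded disk $E$ with $\partial E=\partial V_j$ and weight $w_T(\alpha_j)$. In general position, $E\cap V_i$ consists of circles, together with one spanning arc if $\alpha_i$ crosses $\alpha_j$. Choose $E$ to minimize first the number of its points on double lines, and then the total number of circles.

Suppose there is a circle. Choose one that is innermost in some $V_i$, and let it bound the disks $\Delta\subset V_i$ and $\Delta'\subset E$. Replacing $\Delta$ by $\Delta'$ in $V_i$ gives a sheet over $\alpha_i$, so the weight of $\Delta$ is at most that of $\Delta'$. Now replace $\Delta'$ by $\Delta$ in $E$, and push the new part off $V_i$. The result is again embedded and of least weight.

The new part meets no double line, because no three of the vertical disks have a common point. If $\partial\Delta$ meets a double line, the number of points on double lines has therefore dropped. Otherwise $\Delta$ is disjoint from the other vertical disks, so this number has not risen and the number of circles has dropped. Both cases contradict the choice of $E$.

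Hence there are no circles. A point of $E$ on $V_i\cap V_k$ would then force $\alpha_i,\alpha_k,\alpha_j$ to cross pairwise, so $E$ also avoids the double lines. Each arc $E\cap V_i$ can thus be isotoped to $V_j\cap V_i$ within $V_i$, away from the double lines. After this, the $V_i$ cut $E$ and $V_j$ into disks with the same boundaries. The pieces of $F\times I$ cut along the $V_i$ are irreducible, so these two systems of disks are isotopic.

Altogether, an ambient isotopy that preserves each $V_i$ with $i<j$ carries $E$ to $V_j$. Applying it to $T$ completes the induction. The final tangle projects to the required diagram.
\end{proof}

\begin{proof}[Proof of (b)]
Draw a hexagon in $\Sigma$ with poles $P_0,\dots,P_5$ at its vertices, indexed modulo six. The \emph{walls} are its six sides together with three non-crossing arcs $P_0P_2$, $P_2P_4$, $P_4P_0$ outside it, each of which bounds a triangle with two of the sides. Place the other $n-6$ poles, as isolated poles, in the remaining outer region. The hexagon is the only region that touches two opposite poles $P_i$ and $P_{i+3}$.

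Let $a_i$ be the boundary of a thin disk containing the side $P_iP_{i+1}$. It crosses the hexagon in one arc. An \emph{odd layer} is the following link. Begin with $a_1\cup a_3\cup a_5$ in a horizontal surface. Pull the three arcs toward a small central disk $Z$, so that they run in pairs along three legs from $Z$ to the sides $P_0P_1$, $P_2P_3$ and $P_4P_5$. Then reroute $a_1$ above $Z$ so that it picks up the commutator of the meridians of $a_3$ and $a_5$, as in the Borromean rings. An \emph{even layer} is defined in the same way with all indices increased by one.

Let $\kappa$ consist of $m$ parallel copies of each wall, lying above a stack of $m$ odd layers and $m$ even layers.

\begin{claim}
We have $h_\kappa(P_i,P_{i+3})=4m$ for $i=0,1,2$.
\end{claim}

\begin{proof}
In each layer, exactly two loops separate $P_i$ from $P_{i+3}$. In any diagram, a shortcut meets each of them an odd number of times, so the height is at least $4m$. In each layer, two of the three legs end on the same side of the diagonal $P_iP_{i+3}$. Slide the disk $Z$ of that layer to this side. The layers can be moved independently, and afterwards the diagonal meets each layer twice and meets no wall.
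\end{proof}

Suppose that in some diagram the three diagram heights add up to less than $13m$. Use Lemma \ref{uncross} to choose minimal shortcuts $\alpha_i$ from $P_i$ to $P_{i+3}$, for $i=0,1,2$, that cross pairwise at most once. They have fewer than $m$ intersections with the diagram beyond the $12m$ that are forced. So all three miss some copy of each wall. Also, some odd layer and some even layer have only the forced intersections. We discard all other walls and layers.

The ends of a lift of $\alpha_i$ to $\wt F$ are not separated by any lift of a wall. They therefore lie in one lift of a region of the original picture of the walls, and this region must be the hexagon. Fix a lift of the hexagon, and let $\wt\alpha_0,\wt\alpha_1,\wt\alpha_2$ be the lifts whose ends lie in it. Their ends alternate, so they cross pairwise exactly once.

For $i\in\Z/6$, let $H_i$ be the side of $\wt\alpha_{i-1}$, with this subscript read modulo three, that contains the ends at $P_i$ and $P_{i+1}$. Thus $H_i$ and $H_{i+3}$ are opposite sides of one arc. The three arcs cut $\wt F$ into seven regions, namely the six sectors $H_{i-1}\cap H_i\cap H_{i+1}$ and one triangle. So at least one of $H_1\cap H_3\cap H_5$ and $H_0\cap H_2\cap H_4$ is empty. The rest of the argument uses only one layer and is the same in both cases, so we assume
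\[
H_1\cap H_3\cap H_5=\emptyset.
\]

Let $a,b,c\subset\wt F\times I$ be the lifts of the loops $a_1,a_3,a_5$ of the odd layer that, in the original position, pass through the chosen hexagon. These lines have six distinct ends. Hence, far toward either end of $a$, the vertical segment above $a$ misses $b\cup c$. Descend from the top surface near one end of $a$, follow $a$, and ascend near the other end. This defines an element $\lambda$ of
\[
\pi=\pi_1\big((\wt F\times I)\setminus(b\cup c)\big),
\]
based at the contractible top surface. A lifted isotopy moves points a bounded distance, so it preserves the pair $(\pi,\lambda)$. In the original position, we see that $\pi$ is free on meridians of $b$ and $c$, and that $\lambda$ is their commutator. The following claim therefore finishes the proof.

\begin{claim}
In the position given by the diagram, $\lambda=1$.
\end{claim}

\begin{proof}
The layer has only the forced intersections. So $a$, $b$ and $c$ lie over $H_1$, $H_3$ and $H_5$ respectively, and each of them crosses the other two arcs exactly once. The line $a$ begins over $H_5$ and ends over $H_3$. As the triple intersection is empty, it leaves $H_5$ before it enters $H_3$. Cut $a$ at a point in between, and join this point vertically to the top. This writes $\lambda=\lambda'\lambda''$, where $\lambda'$ is carried by $W'=(H_1\cap H_0)\times I$ and $\lambda''$ is carried by $W''=(H_1\cap H_2)\times I$.

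The set $W'$ is contractible, misses $b$, and meets $c$ in a single ray. Hence the first homology of $W'\setminus c$ is generated by a meridian of $c$. The image of $\pi_1(W'\setminus c)$ in $\pi$ is thus a free group with cyclic abelianization, so it is cyclic. It injects into the abelianization $\Z^2$ of $\pi$, with image generated by the meridian of $c$. The same holds for $W''$ and the meridian of $b$. Since $\lambda$ maps to zero in $\Z^2$, so do $\lambda'$ and $\lambda''$. Therefore both are trivial.
\end{proof}
\end{proof}

\section{Crossing Numbers}\label{crossings}

Let $c(T)$ be the least number of crossings in a diagram of $T$. We use the following theorem of de Graaf and Schrijver \cite{dGS}. The edges of an Eulerian graph embedded in a triangulable surface can be partitioned into a system $C$ of closed curves with this property: for every closed curve $\gamma$, the number $i(C,\gamma)$ is the least number of intersections of the graph with a curve that is homotopic to $\gamma$ and avoids the vertices.

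\begin{theorem}\label{crossing}
Every tangle satisfies $c(T)\ge\cross(S(T))$.
\end{theorem}

\begin{proof}
Let $D$ be a diagram of $T$, and let $S=S(T)$. Pair off the marked points, and attach an orientation-preserving band to $F$ at each pair. Adding the cores of the bands to $D$ and $S$ gives systems $D^+$ and $S^+$ of closed curves, with no new crossings. Each band carries one strand, so two strands that leave a lift of $F$ never meet again. Hence $S^+$ is tight, and $i(S^+,S^+)=2\cross(S)$.

We claim that a generic closed curve $\gamma$ meets $D^+$ at least $i(S^+,\gamma)$ times. If $\gamma$ lies in $F$, this follows from Theorem \ref{main} by considering the vertical sheet. Otherwise, consider each subpath $\alpha$ of $\gamma$ that crosses $F$ between two visits to bands. It meets $D$ at least $w_T(\alpha)=i(S,\alpha)$ times. By Lemma \ref{tight}, we may replace it by a homotopic path that meets $S$ exactly $i(S,\alpha)$ times. This proves the claim.

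Let $C$ be the system obtained from $D^+$ by the theorem above. Then $i(S^+,\gamma)\le i(C,\gamma)$ for every $\gamma$, and $C$ can be drawn with no more crossings than $D$. Summing this inequality over the components of $S^+$, and then over those of $C$, we get
\[
2\cross(S)=i(S^+,S^+)\le i(C,S^+)\le i(C,C)\le 2\cross(D).\qedhere
\]
\end{proof}

This bound can be large for links that are null-homotopic. For example, the next result applies to Whitehead doubles, with $k=2$.

\begin{corollary}
Suppose $\partial F\ne\emptyset$. Let $K\subset F\times I$ be a knot that is not null-homotopic, and let $K'$ be a satellite of $K$ whose pattern has wrapping number $k$. Then $S(K')$ consists of $k$ parallel copies of $S(K)$, and
\[
c(K')\ge k^2\cross(S(K)).
\]
In particular, $c(K')\ge k^2c(K)$ whenever $K$ has a tight diagram.
\end{corollary}

\begin{proof}
It suffices to show that $d_{K'}=k\,d_K$. Replacing each puncture of a sheet for $K$ by a least weight meridian disk gives $d_{K'}\le k\,d_K$.

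Conversely, take an embedded least weight sheet for $K'$ in $\wt F\times I$. Make it transverse to the boundaries of the infinite tubes that cover the companion solid torus. If a circle of intersection is inessential on its tube, replace the subdisk that it bounds by a disk pushed off the boundary of the tube. This does not raise the weight, so we obtain a least weight sheet, possibly singular, in which all circles are meridians.

A meridian is not null-homotopic outside the tubes. So an innermost circle bounds a singular meridian disk, which has weight at least $k$ by Lemma \ref{dehn}. Each outermost circle therefore bounds a subdisk of weight at least $k$. Replacing each of these subdisks by a standard meridian disk gives a sheet for $K$ of weight at most $d_{K'}/k$, provided $k>0$. The case $k=0$ follows from the first inequality.
\end{proof}

Two problems that our methods leave open are the following.

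\begin{question}
Is there a constant $C$ such that every generalized knotoid on $S^2$ has a diagram whose diagram heights are at most $C$ times the heights? Theorem \ref{simultaneous} shows that $C\ge13/12$.
\end{question}

\begin{question}
Does the Khovanov homology of a link in a thickened surface determine its silhouette? For the solid torus this would follow from Grigsby's categorified wrapping number conjecture; see \cite{Ren}.
\end{question}

\begin{thebibliography}{99}

\bibitem{ABC}
C.~Adams, A.~Bonat, M.~Chande, J.~Chen, M.~Jiang, Z.~Romrell, D.~Santiago, B.~Shapiro, and D.~Woodruff.
Generalizations of knotoids and spatial graphs.
arXiv:2209.01922, 2022.

\bibitem{CF}
V.~Chepoi and B.~Fichet.
A note on circular decomposable metrics.
{\em Geometriae Dedicata}, 69:237--240, 1998.

\bibitem{Cigna}
A.~V. Cigna.
Sutured manifold hierarchies and the Thurston norm.
arXiv:2604.19611, 2026.

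\bibitem{FHS}
M.~Freedman, J.~Hass, and P.~Scott.
Least area incompressible surfaces in 3-manifolds.
{\em Inventiones Mathematicae}, 71:609--642, 1983.

\bibitem{dGS}
M.~de Graaf and A.~Schrijver.
Decomposition of graphs on surfaces.
{\em Journal of Combinatorial Theory, Series B}, 70:157--165, 1997.

\bibitem{GK}
N.~G\"ug\"umc\"u and L.~Kauffman.
Parity, virtual closure and minimality of knotoids.
{\em Journal of Knot Theory and its Ramifications}, 30:2150076, 2021.

\bibitem{Hempel}
J.~Hempel.
{\em 3-Manifolds}.
Annals of Mathematics Studies 86, Princeton University Press, 1976.

\bibitem{HP}
J.~Hoste and J.~H. Przytycki.
The $(2,\infty)$-skein module of Whitehead manifolds.
{\em Journal of Knot Theory and its Ramifications}, 4:411--427, 1995.

\bibitem{JR}
W.~Jaco and J.~H. Rubinstein.
PL minimal surfaces in 3-manifolds.
{\em Journal of Differential Geometry}, 27:493--524, 1988.

\bibitem{Linov}
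L.~Linov.
Signed heights of knotoids.
{\em Journal of Knot Theory and its Ramifications}, 31:2250037, 2022.

\bibitem{MGT}
D.~Mart\'inez-Granado and D.~P. Thurston.
Lengths as intersections on surfaces.
arXiv:2605.04031, 2026.

\bibitem{MY}
W.~H. Meeks and S.-T. Yau.
The classical Plateau problem and the topology of three-dimensional manifolds.
{\em Topology}, 21:409--442, 1982.

\bibitem{Otal}
J.-P. Otal.
Sur la g\'eom\'etrie symplectique de l'espace des g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative.
{\em Revista Matem\'atica Iberoamericana}, 8:441--456, 1992.

\bibitem{Ren}
Q.~Ren.
A counterexample to the wrapping number conjecture.
arXiv:2609.11084, 2026.

\bibitem{Sch91}
A.~Schrijver.
Decomposition of graphs on surfaces and a homotopic circulation theorem.
{\em Journal of Combinatorial Theory, Series B}, 51:161--210, 1991.

\bibitem{Sch93}
A.~Schrijver.
Graphs on the torus and geometry of numbers.
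{\em Journal of Combinatorial Theory, Series B}, 58:147--158, 1993.

\bibitem{Thurston}
W.~P. Thurston.
A norm for the homology of 3-manifolds.
{\em Memoirs of the American Mathematical Society}, 59(339):99--130, 1986.

\bibitem{Turaev}
V.~Turaev.
Knotoids.
{\em Osaka Journal of Mathematics}, 49:195--223, 2012.

\bibitem{Waldhausen}
F.~Waldhausen.
On irreducible 3-manifolds which are sufficiently large.
{\em Annals of Mathematics}, 87:56--88, 1968.

\end{thebibliography}

\end{document}
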